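\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N_+}
\newcommand{\RNc}{\overline{\mathbb{R}}^N_+}
\newcommand{\ups}{\bar{\upsilon}}

\allowdisplaybreaks

\begin{document}

\title[Incompressible mixtures and the Gibbs potential]{The incompressible limit of the free energy of mixtures--A proof by the Gibbs potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bothe, Dreyer and Druet on the Helmholtz free energy of a fluid mixture whose compressibility tends to zero. If this happens at all pressures, the limit volume is linear in the partial densities, and the free energies epi--converge to a function which is finite only on the volume constraint.

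The proof writes the free energy as the maximum over the pressure $p$ of the Gibbs potential minus $p$. The Gibbs potential is convex in the densities, and it converges as soon as the data do. No compactness argument and no estimate of Hessians is needed. The same formula covers incompressibility in a bounded range of pressures and the absence of thermal expansion. Two examples show where the original statements have to be made more precise.
\end{abstract}

\section{Introduction}

The liquids met in practice are nearly always mixtures, and their volume responds very little to pressure. For a mixture of $N$ species this response is recorded in the \emph{thermal equation of state} $\upsilon=\hat\upsilon(T,p,x)$, which gives the molar volume in terms of temperature, pressure and mole fractions. The mixture is \emph{incompressible} if $\partial_p\hat\upsilon=0$. The equation of state then no longer determines the pressure, and it turns into a constraint on the partial mass densities $\rho=(\rho_1,\ldots,\rho_N)$. Flow models with such a constraint are derived in \cite{BD15} and analysed in \cite{BD21}.

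Bothe, Dreyer and Druet \cite{BDD} determined what happens to the Helmholtz free energies $f^m$ of a sequence of stable mixtures which becomes incompressible. Their main theorem, \cite[Prop.~10.1]{BDD}, concerns incompressibility at all pressures. It states that the limit volume is a linear function $\ups\cdot\rho$, that the $f^m$ epi--converge to a function which is infinite off the hyperplane $\ups\cdot\rho=1$, and that the chemical potentials become affine in the pressure. They also treat a bounded range of pressures, and they recover the observation of M\"uller \cite{Mueller} that incompressibility excludes thermal expansion. The later study \cite{Druet} of the limit in the flow equations refers to \cite{BDD} for the theorem, and we know of no second proof.

The proof in \cite{BDD} passes to the convex conjugates of the $f^m$ in all $N$ densities, which solve a nonlinear first order PDE. Eigenvalue estimates for the Hessians give local $C^2$ bounds and a convergent subsequence. The boundary values of the limit and the range of its gradient are then identified, and a second conjugation leads back to the free energy.

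Here we conjugate in the volume only. This leads to the Gibbs potentials $G^m$, which are explicit integrals of the data and satisfy
\begin{equation}\label{idea}
f^m(\rho)=\max_p\,\{G^m(p,\rho)-p\},\qquad G^m(p,\rho)\longrightarrow k(\rho)+p\,V^\infty(\rho).
\end{equation}
In this formula $V^\infty$ is the limit volume, and $k$ is the limit free energy at the reference pressure. Each $G^m(p,\cdot)$ is convex, and $k+pV^\infty$ can be convex for all real $p$ only if $V^\infty$ is linear. Freezing $p$ in \eqref{idea} gives the lower bound of epi--convergence. Rescaling $\rho$ onto an isobar gives the upper bound.

The duality between the Helmholtz and Gibbs potentials and their convexity properties are classical, see \cite[Ch.~5 and 8]{Callen} and, for the underlying convex analysis, \cite[\S5]{Rock}. The idea that large pressures of both signs force linearity is taken from \cite{BDD}, where it is applied to Hessians. Gouin and Ruggeri \cite{GR} use the concavity of the Gibbs potential in $(T,p)$ to discuss thermal expansion. The monotonicity argument behind \eqref{idea} also appears, for the relative energy of a two--fluid model, in \cite[Lemma~3.1]{VZ}. What we add is the observation that this duality suffices for the whole convergence theorem.

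\subsubsection*{Results and plan of the paper}
\begin{itemize}
\item We prove all conclusions of the main theorem of \cite{BDD}, under fewer assumptions (Proposition~\ref{global}). The hypothesis of vanishing compressibility must be understood as in the proof given in \cite{BDD}: the limit volume does not depend on $p$. We show that this is necessary for the conclusion, and that mere pointwise convergence of the compressibilities does not guarantee it.
\item We also prove the two companion results (Proposition~\ref{local} and Lemma~\ref{mueller}). In the first of them we remove an assumption which contradicts the others. The assertion of strict convexity then fails in general, and we replace it by an exact criterion.
\end{itemize}
Sections~\ref{setting} and \ref{results} contain the definitions and statements. The proof of the main theorem consists of Lemma~\ref{gibbs} and Section~\ref{proofglobal}. The appendix contains the two counterexamples. Numbers of statements in \cite{BDD} refer to its arXiv text of April 2021.

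\section{The free energy and its data}\label{setting}

We write $\RN=\,]0,+\infty[^N$, denote its closure by $\RNc$, and put $|\rho|_1=\sum_i\rho_i$ and $S^1_+=\{\rho\in\RN:|\rho|_1=1\}$. \emph{Homogeneous} means positively homogeneous of degree one in $\rho$. The symbols $\nabla$ and $D^2$ act on $\rho$. The temperature is fixed and is omitted from the notation, except in Lemma~\ref{mueller}.

As in \cite{BDD}, a mixture is described by two homogeneous functions. The volume function $V(p,\rho)$ is the molar volume times the total mole density, so that the equation of state reads $V(p,\rho)=1$. The function $k$ prescribes the free energy at a reference pressure $p^0$.

\begin{defin}\label{model}
A \emph{stable model} on an open interval $J\ni p^0$ is a triple $(V,k,f)$ with the following properties. The functions $V:J\times\RN\to\,]0,+\infty[$ and $k:\RN\to\R$ are homogeneous, and $V$ is of class $C^1$ and strictly decreasing in $p$. The free energy $f\in C^1(\RN)$ is convex. Its pressure $p(\rho):=\rho\cdot\nabla f(\rho)-f(\rho)$ takes values in $J$, and
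\begin{equation}\label{bvp}
V(p(\rho),\rho)=1\ \text{ in }\RN,\qquad f(\rho)=k(\rho)\ \text{ if }V(p^0,\rho)=1.
\end{equation}
The \emph{Gibbs potential} of the data $(V,k)$ is the homogeneous function
\begin{equation}\label{G}
G(p,\rho):=k(\rho)+p^0\,V(p^0,\rho)+\int_{p^0}^pV(q,\rho)\,dq.
\end{equation}
\end{defin}

Since $V$ is strictly decreasing, $V(p,\rho)=1$ is equivalent to $p=p(\rho)$.

The limit free energies need not be differentiable. Following \cite[Def.~9.3]{BDD}, a proper convex function $f:\RN\to\,]-\infty,+\infty]$ is a \emph{weak solution} to \eqref{bvp} if it satisfies the second condition in \eqref{bvp}, and if $V(\mu\cdot\rho-f(\rho),\rho)=1$ whenever $\mu$ belongs to the subdifferential $\partial f(\rho)$.

\vspace{0.2cm}{\bf Notions of convergence.} Functions $f^m:\RN\to\R$ \emph{epi--converge} to a function $f^\infty$ on $\RNc$ if, for every $\rho\in\RNc$,
\begin{itemize}
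\item $\liminf f^m(\rho^m)\ge f^\infty(\rho)$ for all sequences $\rho^m\to\rho$ with $\rho^m\in\RN$, and
\item $f^m(\rho^m)\to f^\infty(\rho)$ for one such sequence.
\end{itemize}
This is epi--convergence on $\R^N$ of the functions extended by $+\infty$, see \cite[Ch.~7]{RW}. Sets $A^m$ converge to $A$ in the sense of \emph{Painlev\'e--Kuratowski} if every point of $A$ is the limit of a sequence $z^m\in A^m$, and every cluster point of such a sequence lies in $A$.

\section{The convergence result}\label{results}

Let $(V^m,k^m,f^m)$, $m\in\mathbb{N}$, be stable models on intervals $]p^m_{\inf},+\infty[$ with a common reference pressure $p^0$. Denote their pressures by $p^m(\rho)$ and their Gibbs potentials by $G^m$. Let $p_{\inf}:=\limsup p^m_{\inf}<p^0$, so that every $p>p_{\inf}$ is admissible for large $m$. We assume throughout:
\begin{enumerate}[({A}1)]
\item $V^m$ and $k^m$ are continuous up to the boundary of $\RN$. Moreover, $V^m\to V^\infty$ uniformly on compact subsets of $]p_{\inf},+\infty[\,\times\RNc$, and $k^m\to k$ uniformly on compact subsets of $\RNc$.
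\item $k\in C^2(\RN)$, and $D^2k(\rho)$ has $N-1$ positive eigenvalues for every $\rho\in\RN$.
\end{enumerate}
Homogeneity gives $D^2k(\rho)\rho=0$. So (A2) says that $D^2k(\rho)\eta\cdot\eta>0$ unless $\eta\in\R\rho$; in particular $k$ is convex. We write $G^\infty$ for the Gibbs potential \eqref{G} of the data $(V^\infty,k)$.

The main result concerns a mixture which becomes incompressible at all pressures.

\begin{prop}\label{global}
Suppose that $p_{\inf}=-\infty$ and that
\begin{enumerate}
\item[{\rm(K)}] $V^\infty(p,\rho)=V^\infty(\rho)$ does not depend on $p$.
\end{enumerate}
Suppose also that $V^\infty>0$ on $\RNc\setminus\{0\}$. Then the following holds.
\begin{enumerate}[\rm(1)]
\item There is $\ups\in\RN$ such that $V^\infty(\rho)=\ups\cdot\rho$.
\item With $S:=\{\rho\in\RNc:\ups\cdot\rho=1\}$, the functions $f^m$ epi--converge to
\[
f^\infty(\rho):=\begin{cases}k(\rho)&\text{for }\rho\in S,\\+\infty&\text{otherwise.}\end{cases}
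\]
\item The graphs $\{(\rho,p^m(\rho)):\rho\in\RN\}$ converge to $S\times\R$ in the sense of Painlev\'e--Kuratowski.
\item For $\rho\in\RN$ we have $\mu\in\partial f^\infty(\rho)$ if and only if $\rho\in S$ and $\mu=p\,\ups+\nabla k(\rho)$ for some $p\in\R$. In this case $p=\mu\cdot\rho-f^\infty(\rho)=(f^\infty)^*(\mu)$, where $*$ denotes the convex conjugate.
\item On $\RN$, the function $f^\infty$ is a strictly convex weak solution to \eqref{bvp} with the data $(V^\infty,k)$.
\end{enumerate}
\end{prop}

By (4), the part of the limit set in (3) which lies over $\RN$ is exactly the set of all pairs $(\rho,\mu\cdot\rho-f^\infty(\rho))$ with $\rho\in\RN$ and $\mu\in\partial f^\infty(\rho)$.

In the second result, incompressibility is confined to a bounded range of pressures.

\begin{prop}\label{local}
Suppose that $\nabla V^\infty$ and $D^2V^\infty$ exist and are continuous on $]p_{\inf},+\infty[\,\times\RN$. Suppose that for each $\rho\in\RN$ there are thresholds $p_{\inf}<a(\rho)<p^0<b(\rho)<+\infty$ such that
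\begin{enumerate}
\item[{\rm(K$'$)}] $V^\infty(\cdot,\rho)$ is constant on $[a(\rho),b(\rho)]$;
\item[{\rm(L)}] $V^\infty(\cdot,\rho)$ is strictly decreasing on either side of this interval, with the limit $+\infty$ at $p_{\inf}$ and the limit $0$ at $+\infty$.
\end{enumerate}
Then the following holds for $\rho\in\RN$.
\begin{enumerate}[\rm(1)]
\item The matrix $D^2k(\rho)+\pi\,D^2V^\infty(p^0,\rho)$ is positive semi--definite for all $\pi\in[a(\rho),b(\rho)]$.
\item If $V^\infty(p^0,\rho)\ne1$, the equation $V^\infty(p,\rho)=1$ has a unique solution $p^\infty(\rho)$, and $p^m(\rho)\to p^\infty(\rho)$. We have $p^\infty(\rho)>b(\rho)$ if $V^\infty(p^0,\rho)>1$, and $p^\infty(\rho)<a(\rho)$ if $V^\infty(p^0,\rho)<1$.
\item The functions $f^m$ converge uniformly on compact subsets of $\RN$ to the continuous convex function
\[
f^\infty(\rho):=\begin{cases}G^\infty(p^\infty(\rho),\rho)-p^\infty(\rho)&\text{if }V^\infty(p^0,\rho)\ne1,\\ k(\rho)&\text{if }V^\infty(p^0,\rho)=1.\end{cases}
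\]
\item $f^\infty$ is a weak solution to \eqref{bvp} with the data $(V^\infty,k)$, and
\[
\partial f^\infty(\rho)=\begin{cases}\{\nabla G^\infty(p^\infty(\rho),\rho)\}&\text{if }V^\infty(p^0,\rho)\ne1,\\ \{\nabla k(\rho)+p\,\nabla V^\infty(p^0,\rho):a(\rho)\le p\le b(\rho)\}&\text{if }V^\infty(p^0,\rho)=1.\end{cases}
\]
\item $f^\infty$ is strictly convex if and only if $G^\infty(p,\cdot)$ is strictly convex on $S^1_+$ for every $p>p_{\inf}$.
\end{enumerate}
\end{prop}

Finally, we let the models depend on a temperature $T$ in an open interval, with $p^0$ and $p^m_{\inf}$ independent of $T$.

\begin{lemma}\label{mueller}
Suppose that $T\mapsto f^m(T,\rho)$ is concave for all $m$ and $\rho$.
\begin{enumerate}[\rm(1)]
\item If the assumptions of Proposition~\ref{global} hold for each $T$, then $V^\infty$ does not depend on $T$.
\item If those of Proposition~\ref{local} hold for each $T$, and if $k$ and $V^\infty$ are differentiable in $T$, then $\partial_TV^\infty(T,\pi,\rho)=0$ for all $\pi\in[a(T,\rho),b(T,\rho)]$.
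\end{enumerate}
\end{lemma}

\vspace{0.2cm}{\bf Relation to the original statements.} These three results correspond to Propositions~10.1, 10.2 and Lemma~10.3 of \cite{BDD}. The free energies considered there are stable models, and (A1), (A2) and the regularity of $V^\infty$ in Proposition~\ref{local} follow from the assumptions made there. We do not need that $f^m$ is co--finite or of Legendre--type, that $k$ is essentially smooth, or that second derivatives converge. The remaining differences are as follows.

(i) In place of (K), \cite{BDD} assumes that $\partial_pV^m\to0$ pointwise, and its proof begins by inferring (K). Since $\partial_pV^m\le0$, condition (K) is equivalent to $\partial_pV^m(\cdot,\rho)\to0$ in $L^1_{\rm loc}(\R)$ for each $\rho$. The inference is therefore correct if the convergence is locally uniform or dominated. Without such a proviso it is wrong, and so is the theorem (Appendix~\ref{cantor}). By Remark~\ref{necessary}, Proposition~\ref{global} covers every sequence which satisfies the literal hypotheses of \cite[Prop.~10.1]{BDD} and for which the conclusion is true. We read the corresponding local hypothesis as (K$'$) in the same way.

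(ii) In \cite[Prop.~10.2]{BDD}, $p_{\inf}$ is finite and $\int V^\infty\,dp$ diverges at $p_{\inf}$. This gives the limit $+\infty$ in (L). It is also assumed there that $\nabla V^\infty$ is globally bounded. Since $V^\infty=\rho\cdot\nabla V^\infty$, these assumptions contradict each other, and we drop the last one. The strict convexity of $f^\infty$ asserted there can then fail, even if the bound is kept locally in $p$ (Appendix~\ref{flat}). This is the reason for Proposition~\ref{local}\,(5).

(iii) The limit in Proposition~\ref{global}\,(3) includes the boundary of $S$, because set limits are closed. The condition $\rho\in S$ in Proposition~\ref{global}\,(4) is tacit in \cite{BDD}. In Proposition~\ref{local}\,(1) the factor $\pi$ is placed as in the proof in \cite{BDD}; the statement there has it in front of $D^2k$.

\section{Passage to the Gibbs potential}

The only tool is the following form of the duality between the two potentials.

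\begin{lemma}\label{gibbs}
For a stable model $(V,k,f)$ and all $(p,\rho)\in J\times\RN$,
\begin{equation}\label{key}
f(\rho)\ge G(p,\rho)-p,\qquad\text{with equality if and only if }V(p,\rho)=1.
\end{equation}
Consequently
\begin{equation}\label{min}
G(p,\rho)=\min_{t>0}\ t\,\big(f(\rho/t)+p\big),
\end{equation}
and $G(p,\cdot)$ is convex.
\end{lemma}

\begin{proof}
Fix $\rho$ and put $t=t(p):=V(p,\rho)$. The state $\rho/t$ satisfies $V(p,\rho/t)=1$, so its pressure is $p$. Hence
\[
\frac{d}{dp}\Big[t\,\big(f(\rho/t)+p\big)\Big]=t'\,\Big(f(\rho/t)-\frac{\rho}{t}\cdot\nabla f(\rho/t)+p\Big)+t=V(p,\rho).
\]
By \eqref{bvp}, the square bracket equals $k(\rho)+p^0V(p^0,\rho)$ at $p=p^0$. It therefore equals $G(p,\rho)$ for all $p$. At $p=p(\rho)$ we have $t=1$, which gives equality in \eqref{key}. This $p$ is the unique maximizer of $G(p,\rho)-p$, because the derivative $V(p,\rho)-1$ is strictly decreasing and vanishes there. This proves \eqref{key}.

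Applying \eqref{key} to $\rho/t$ and multiplying by $t$, we get \eqref{min}. If $t$ and $s$ attain the minimum for $\rho$ and $\sigma$, the convexity of $f$ gives
\[
G(p,\rho+\sigma)\le(t+s)\Big(f\Big(\frac{\rho+\sigma}{t+s}\Big)+p\Big)\le t\,f(\rho/t)+s\,f(\sigma/s)+(t+s)\,p=G(p,\rho)+G(p,\sigma).
\]
A homogeneous subadditive function is convex.
\end{proof}

By (A1) and \eqref{G},
\begin{equation}\label{Gconv}
G^m\to G^\infty\quad\text{uniformly on compact subsets of }]p_{\inf},+\infty[\,\times\RNc.
\end{equation}
In particular, $G^\infty(p,\cdot)$ is convex for every $p>p_{\inf}$.

\section{Incompressible limits}

\subsection{Proof of Proposition \ref{global}}\label{proofglobal}
By (K) we have $G^\infty(p,\rho)=k(\rho)+p\,V^\infty(\rho)$.

\emph{Linearity.} The function $k+pV^\infty$ is convex for every real $p$. Dividing by $|p|$ and letting $p\to\pm\infty$, we see that $V^\infty$ and $-V^\infty$ are both convex. So $V^\infty$ is affine and, being homogeneous, linear. Its coefficients $\ups_i$ are its values at the standard basis vectors, which are positive. This is (1).

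\emph{Lower bound.} Let $\rho^m\to\rho$. For each fixed $p\in\R$, \eqref{key} and \eqref{Gconv} give
\[
\liminf_{m\to\infty}f^m(\rho^m)\ge\lim_{m\to\infty}G^m(p,\rho^m)-p=k(\rho)+p\,(\ups\cdot\rho-1).
\]
The supremum of the right-hand side over $p$ is $f^\infty(\rho)$.

\emph{Upper bound.} For $\rho\notin S$ there is nothing left to prove. Let $\rho\in S$ and $p\in\R$. Take any $r^m\in\RN$ with $r^m\to\rho$, and put $\rho^m:=r^m/V^m(p,r^m)$ for large $m$. Then $\rho^m\to\rho$ and $V^m(p,\rho^m)=1$. By \eqref{key} and \eqref{Gconv},
\[
f^m(\rho^m)=G^m(p,\rho^m)-p\longrightarrow k(\rho).
\]
This completes (2).

\emph{Pressures.} The sequence just constructed has $p^m(\rho^m)=p$, so every point of $S\times\R$ is a limit of points of the graphs. Conversely, suppose that $(\rho^m,p^m(\rho^m))\to(\rho,p)$ along a subsequence. Passing to the limit in $V^m(p^m(\rho^m),\rho^m)=1$, we find $\rho\in S$. This is (3).

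\emph{The limit function.} Let $\rho\in\RN$. By definition, $\mu\in\partial f^\infty(\rho)$ means that $\rho\in S$ and that $\rho$ minimizes the convex function $\sigma\mapsto k(\sigma)-\mu\cdot\sigma$ on $S$. At a relative interior point of $S$, this minimality is equivalent to $\mu-\nabla k(\rho)=p\,\ups$ for some $p\in\R$. Euler's identity $\rho\cdot\nabla k(\rho)=k(\rho)$ then gives $p=\mu\cdot\rho-f^\infty(\rho)$, which equals $(f^\infty)^*(\mu)$ by the minimality of $\rho$. This is (4).

Since $V^\infty=1$ and $f^\infty=k$ on $S$, and subgradients exist only on $S$, the function $f^\infty$ is a weak solution. A vector $\eta\ne0$ with $\ups\cdot\eta=0$ is not a multiple of any $\rho\in S$, so $D^2k(\rho)\eta\cdot\eta>0$ on $S\cap\RN$. This gives the strict convexity in (5). \qed

\begin{rem}\label{necessary}
Condition (K) is necessary. Suppose that the other assumptions hold, with $V^\infty(p^0,\cdot)$ positive, but that (K) fails. By continuity there are $\rho\in\RN$ and $p$ with $0<V^\infty(p,\rho)\ne V^\infty(p^0,\rho)$. The states $\rho^m=\rho/V^m(p,\rho)$ have the bounded energies $G^m(p,\rho^m)-p$, and they converge to a state $\sigma\in\RN$ with $V^\infty(p^0,\sigma)\ne1$. So the $f^m$ cannot epi--converge to a function which is infinite off the volume constraint.
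\end{rem}

\subsection{Proof of Proposition \ref{local}}
We write $V=V^\infty$, $G=G^\infty$ and $P(\rho):=\{p:V(p,\rho)=1\}$. By (K$'$) and (L), $V$ is positive, and $P(\rho)=[a(\rho),b(\rho)]$ if $V(p^0,\rho)=1$. Otherwise $P(\rho)$ is a single point $p^\infty(\rho)$, located as claimed in (2). Since $V(\cdot,\rho)-1$ is the non--increasing derivative of $G(p,\rho)-p$, the function $f^\infty$ defined in (3) satisfies
\begin{equation}\label{keyinf}
f^\infty(\rho)\ge G(p,\rho)-p,\qquad\text{with equality if and only if }p\in P(\rho).
\end{equation}

\emph{Convergence.} Choose any $p_-,p_+$ with $p_{\inf}<p_-<\min P(\rho)$ and $p_+>\max P(\rho)$. For large $m$ we have $V^m(p_-,\rho)>1>V^m(p_+,\rho)$, hence $p_-<p^m(\rho)<p_+$. This proves (2). Moreover, by \eqref{key}, \eqref{Gconv} and \eqref{keyinf},
\[
f^m(\rho)=\max_{p_-\le p\le p_+}\{G^m(p,\rho)-p\}\longrightarrow\max_{p_-\le p\le p_+}\{G(p,\rho)-p\}=f^\infty(\rho).
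\]
If finite convex functions on an open convex set converge pointwise to a finite limit, then the limit is convex and the convergence is uniform on compact subsets \cite[Th.~10.8]{Rock}. This proves (3).

\emph{The thresholds.} Let $\pi\in[a(\rho),b(\rho)]$. The function
\[
\sigma\longmapsto k(\sigma)+\pi\,V(p^0,\sigma)-G(\pi,\sigma)=\int_{p^0}^{\pi}\big(V(p^0,\sigma)-V(q,\sigma)\big)\,dq
\]
is nonnegative and vanishes at $\sigma=\rho$. At this point its gradient is zero and its Hessian is positive semi--definite. As $G(\pi,\cdot)$ is convex, we obtain (1), together with
\begin{equation}\label{grad}
\nabla G(\pi,\rho)=\nabla k(\rho)+\pi\,\nabla V(p^0,\rho).
\end{equation}

\emph{The subdifferential.} We show that $\partial f^\infty(\rho)=\{\nabla G(p,\rho):p\in P(\rho)\}$. This is an instance of Danskin's formula \cite{Danskin}, which we check directly. For $p\in P(\rho)$, the convex minorant $G(p,\cdot)-p$ touches $f^\infty$ at $\rho$, so its gradient is a subgradient.

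Conversely, let $\mu\in\partial f^\infty(\rho)$ and $p:=\mu\cdot\rho-f^\infty(\rho)$. Then $\mu\cdot r\le f^\infty(r)+p$ for all $r\in\RN$. Choosing $r=\sigma/V(q,\sigma)$, for which $q\in P(r)$, we get
\begin{equation}\label{sub}
\mu\cdot\sigma\le G(q,\sigma)+(p-q)\,V(q,\sigma)\qquad\text{for all }q>p_{\inf},\ \sigma\in\RN.
\end{equation}
For $\sigma=\rho$, this and \eqref{keyinf} imply $(p-q)(V(q,\rho)-1)\ge0$. Letting $q$ approach $P(\rho)$ from either side, we find $p\in P(\rho)$. Now take $q=p$ in \eqref{sub}. The function $\sigma\mapsto G(p,\sigma)-\mu\cdot\sigma$ is nonnegative and vanishes at $\rho$, so $\mu=\nabla G(p,\rho)$. In view of \eqref{grad}, this proves the formula in (4). The relation $p\in P(\rho)$ shows that $f^\infty$ is a weak solution.

\emph{Strict convexity.} Suppose that $f^\infty$ is affine on a segment, and take $p\in P(\rho)$ for its midpoint $\rho$. The convex minorant $G(p,\cdot)-p$ then equals $f^\infty$ on the whole segment. By \eqref{keyinf}, $V(p,\cdot)=1$ there, so the segment spans a two--dimensional cone. By homogeneity $G(p,\cdot)$ is linear on this cone, hence affine on a segment of $S^1_+$.

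Conversely, if $G(p,\cdot)$ is affine on a segment of $S^1_+$, it is linear on the cone over that segment. Choose two non--proportional points of the cone with $V(p,\cdot)=1$. The convex function $f^\infty$ agrees with its affine minorant $G(p,\cdot)-p$ at both points, hence between them. This proves (5). \qed

\subsection{Proof of Lemma \ref{mueller}}
Fix $\rho$, omit it from the notation, and write $V=V^\infty$, $G=G^\infty$. By \eqref{min}, $G^m$ is a minimum of concave functions of $(T,p)$. So $G$ is concave in $(T,p)$. As $V$ is non--increasing in $p$, we obtain for $0<s<p^0-p_{\inf}$ and all admissible temperatures $T\pm h$
\begin{align*}
2\,G(T,p^0)&\ge G(T+h,p^0+s)+G(T-h,p^0-s)\\
&\ge G(T+h,p^0)+G(T-h,p^0)+s\,\big(V(T+h,p^0+s)-V(T-h,p^0-s)\big).
\end{align*}
In case (1), letting $s\to+\infty$ gives $V(T+h)\le V(T-h)$ for both signs of $h$. So $V$ does not depend on $T$.

In case (2), choose $s$ such that $p^0\pm s\in[a(T),b(T)]$. The last line then attains its maximum at $h=0$. Differentiating in $h$, we get
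\[
\partial_TV(T,p^0+s)+\partial_TV(T,p^0-s)=0.
\]
For $\pi\in[a(T),b(T)]$, the function $\theta\mapsto V(\theta,\pi)-V(\theta,p^0)$ does not change sign and vanishes at $\theta=T$. Hence $\partial_TV(T,\pi)=\partial_TV(T,p^0)$ for all these $\pi$, and the common value is zero. \qed

\appendix

\section{Two examples}

In both examples $p^0=0$ and $k^m(\rho)=k(\rho)=\sum_i\rho_i\ln(\rho_i/|\rho|_1)$. We prescribe $G^m$, convex and homogeneous in $\rho$, such that $V^m=\partial_pG^m$ runs from $+\infty$ to $0$ with $\partial_pV^m<0$. Then $f^m:=\max_p\{G^m(p,\cdot)-p\}$ is convex, and $\nabla f^m(\rho)=\nabla G^m(p,\rho)$ at the maximizer $p$. By Euler's identity, $(V^m,k,f^m)$ is a stable model.

The further conditions of \cite[Prop.~9.6]{BDD} hold as well. Indeed, on $S^1_+$ the function $G^m(p,\cdot)$ will have a positive definite tangential Hessian and will differ from $k$ by a function which is smooth up to the boundary. It will also diverge, uniformly on $S^1_+$, at both ends of the pressure interval.

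\subsection{Pointwise vanishing of the compressibility is not enough}\label{cantor}
The construction is of the kind used by Osgood \cite{Osgood} in the study of termwise integration. Let $c_m$ be a smooth non--decreasing function on $\R$ with $c_m(0)=0$. Let $c_m'$ be supported in the $2^{m-1}$ open intervals removed at the $m$th step of the construction of the Cantor set, with integral $2^{1-m}$ over each of them. Then $c_m$ converges uniformly to the Cantor function $c$. On the other hand, for each $p$ there is at most one $m$ with $c_m'(p)\ne0$. Put
\[
v_m(p):=\big(2-c_m(p)\big)\,\frac{m}{m+p},\qquad G^m(p,\rho):=k(\rho)+|\rho|_1\int_0^pv_m(q)\,dq\qquad(p>-m).
\]
Then $V^m=v_m(p)\,|\rho|_1$ satisfies $\partial_pV^m<0$, $\partial_pV^m\to0$ at every point, and $D^2V^m=0$. All hypotheses of \cite[Prop.~10.1]{BDD} hold literally. However, $V^\infty(p,\rho)=(2-c(p))\,|\rho|_1$ depends on $p$. By Remark~\ref{necessary}, the asserted epi--convergence fails.

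\subsection{Loss of strict convexity in the local case}\label{flat}
Let $N=2$ and $\kappa(y):=k(y,1-y)$. Take $\chi\in C_c^\infty(]0,1[)$ with $0\le\chi\le1$ and $\chi=1$ near $1/2$. Let $h$ be a homogeneous function with $\frac{d^2}{dy^2}h(y,1-y)=\chi(y)\kappa''(y)$; its gradient is bounded. Take $\phi\in C_c^\infty(]2,4[)$ with $0\le\phi\le\phi(3)=1$. Finally, take $w\in C^1(]-2,+\infty[)$ which is constant on $[-1,1]$, satisfies $w'<0$ elsewhere, and equals $1/(p+2)$ near both ends of the interval. For $p>-2$ put
\[
G^m(p,\rho):=k(\rho)+|\rho|_1\int_0^p\Big(\Lambda\,w(q)+\frac{1}{m\,(q+2)}\Big)\,dq-\Big(1-\frac1m\Big)\,\phi(p)\,h(\rho).
\]
For a large constant $\Lambda$ we have $V^m>0$ and $\partial_pV^m<0$ for all $m$. The second derivative of $G^m(p,\cdot)$ along $S^1_+$ is $(1-(1-1/m)\phi\chi)\,\kappa''>0$.

The limit $V^\infty=\Lambda w(p)|\rho|_1-\phi'(p)h(\rho)$ satisfies the assumptions of Proposition~\ref{local} with $a=-1$ and $b=1$. Its gradient is bounded on $[p_1,+\infty[\,\times\R^2_+$ for every $p_1>-2$. But $G^\infty(3,\cdot)$ is affine on $S^1_+$ near $(1/2,1/2)$. By Proposition~\ref{local}\,(5), $f^\infty$ is not strictly convex.

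\end{document}
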